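\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\eps}{\varepsilon}
\newcommand{\op}{\mathrm{op}}
\begin{document}

\begin{center}{\Large\bf Multivariate normal approximation in Wasserstein distances by size bias couplings}\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The size bias theorem of Goldstein and Rinott bounds the distance from a nonnegative random vector to the normal in terms of test functions with three bounded derivatives. Our main result, Theorem \ref{main}, gives a bound of the same type in the Wasserstein distance of every order $1<q<\infty$. The coupling is arbitrary and may be unbounded, no logarithmic factor appears, and the constant does not depend on the dimension. Theorem \ref{end} shows that this range of $q$ is exact: for $q=1$ the bound fails in every dimension greater than one, and we determine the loss up to an iterated logarithm. The upper bounds hold for all Stein couplings. As illustrations, we obtain the optimal rate $n^{-1/2}$ in all these distances for degree counts in a sparse random graph, and for sums of locally dependent random vectors under $q+2$ moments when $q\ge2$.
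\end{abstract}

\section{Introduction}
A size bias coupling reduces a problem of normal approximation to the estimation of a few moments of the change that the coupling produces. In one dimension these moments control the Wasserstein distance; see Ross (2011). In higher dimensions, Theorem 1.2 of Goldstein and Rinott (1996) controls only expectations of functions with bounded second and third derivatives. Passing from such functions to a transportation distance by smoothing spoils the rate. In this paper we show that size bias couplings control transportation distances directly.

\begin{definition}
Let $W$ be a random vector in $\R^p$ with nonnegative components and finite positive means $\lambda_i=EW_i$. A vector $W^i$ has the $W$-size biased distribution in coordinate $i$ if $EW_iF(W)=\lambda_iEF(W^i)$ for all bounded measurable $F$.
\end{definition}

We write $|\cdot|$ for the Euclidean norm of a vector and for the Hilbert--Schmidt norm of a matrix or tensor, $|\cdot|_\op$ for the norm of a tensor as a multilinear form, and $\|Y\|_q=(E|Y|^q)^{1/q}$. Throughout, $Z$ is standard normal in $\R^p$ and $\Phi h=Eh(Z)$. The Wasserstein distance $d_q(X,Z)$ is the minimum of $\|X-Z\|_q$ over all couplings. It increases with $q$, and $d_1(X,Z)$ is the supremum of $|Eh(X)-\Phi h|$ over $1$-Lipschitz $h$.

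Suppose that $W$ has mean $\lambda$ and invertible covariance matrix $\Sigma=(\sigma_{ij})$, and that each $W^i$ is defined on a joint space with $W$. With $e_1,\ldots,e_p$ the standard basis, set
\[
X=\Sigma^{-1/2}(W-\lambda),\qquad D^i=\Sigma^{-1/2}(W^i-W),\qquad G_i=\lambda_i\Sigma^{-1/2}e_i,
\]
and
\begin{equation}\label{TMB}
T=\sum_{i=1}^pG_iE[D^i|W]^{\top}-I,\quad
M=\sum_{i=1}^p|G_i|E\big[|D^i|^2\,\big|W\big],\quad
B_q=\sum_{i=1}^p|G_i|E|D^i|^{q+1}.
\end{equation}
Then $\Sigma^{1/2}T\Sigma^{1/2}$ has the mean zero entries $\lambda_iE[W^i_j-W_j|W]-\sigma_{ij}$, and $EM=B_1$. Apart from powers of $p$ and the way in which $\Sigma$ enters, the two quantities in the bound of Goldstein and Rinott are $\|T\|_2$ and $B_1$. Our main result is the following.

\begin{thm}\label{main}
Let $1<q<\infty$ and $E|W|^q<\infty$. Then for any size bias couplings $(W,W^i)$, $i=1,\ldots,p$,
\begin{equation}\label{bound}
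d_q(X,Z)\le C_q\big\{\|T\|_q+\|M\|_q+B_q^{1/q}\big\},
\end{equation}
where $C_q$ depends only on $q$.
\end{thm}

In a typical application $|G_i|$ is of order $n^{1/2}$, while $|D^i|$ and $|T|$ are of order $n^{-1/2}$. Each term in (\ref{bound}) is then of order $n^{-1/2}$. Note that only the size of $M$ matters, and not its fluctuations.

At $q=1$ the right side of (\ref{bound}) would be a multiple of $\|T\|_1+B_1$. One would most like to have this case, which says that the Goldstein--Rinott bound holds for all Lipschitz functions, as it does when $p=1$. It is false.

\begin{thm}\label{end}
There are absolute constants $C,c,\eps_0>0$ with the following properties.

(a) For any size bias couplings,
\begin{equation}\label{bound1}
d_1(X,Z)\le C\big\{\|T\|_1+B_1\big(1+\log_+(1/B_1)\big)\big\}.
\end{equation}

(b) For every $p\ge2$ and $0<\eps<\eps_0$ there are $W$ in $\R^p$ with $\Sigma=I$, and size bias couplings for $W$, such that $|T|\le\eps$ almost surely, $B_1\le\eps$, and
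\[
d_1(X,Z)\ge c\,\eps\,\frac{\log(1/\eps)}{\log\log(1/\eps)}.
\]
\end{thm}

Thus the logarithm in (\ref{bound1}) cannot be replaced by any smaller power of itself. We do not close the remaining gap of $\log\log(1/\eps)$.

The upper bounds use only the following structure, due to Chen and R\"ollin (2010) and, for vectors, to Fang and R\"ollin (2015).

\begin{definition}
A triple $(X,X',G)$ of random vectors in $\R^p$, with $X$ and $G$ integrable, is a Stein coupling if, for all bounded measurable $F:\R^p\to\R^p$,
\begin{equation}\label{stein}
E\ip{X}{F(X)}=E\ip{G}{F(X')-F(X)}.
\end{equation}
\end{definition}

\begin{thm}\label{general}
Let $1\le q<\infty$, and let $(X,X',G)$ be a Stein coupling with $X,G\in L^q$. Put $D=X'-X$, assume that $B_q=E|G||D|^{q+1}$ is finite, and set
\[
T=E[GD^\top|X]-I,\qquad M=E\big[|G||D|^2\,\big|X\big].
\]
Then (\ref{bound}) holds if $q>1$, and (\ref{bound1}) holds if $q=1$.
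\end{thm}

No assumption on the covariance of $X$ is made here. To recover Theorems \ref{main} and \ref{end}(a), take the $W^i$ conditionally independent given $W$, let $J$ be an independent uniform index in $\{1,\ldots,p\}$, and put $G=pG_J$ and $X'=X+D^J$. Then (\ref{stein}) holds, and $T,M,B_q$ are those of (\ref{TMB}).

Theorem \ref{general} also applies to local dependence. Recall that a graph is a dependency graph for a family of random vectors if any two disjoint subfamilies with no edge between them are independent.

\begin{thm}\label{local}
Let $X=\sum_{\alpha=1}^n\xi_\alpha$ have covariance $I$, where the $\xi_\alpha$ are mean zero random vectors in $\R^p$ with a dependency graph of maximal degree less than the integer $\Delta$. Put $\ell_s=\Delta^{s-1}\sum_\alpha E|\xi_\alpha|^s$. Then for $2\le q<\infty$,
\[
d_q(X,Z)\le C_q\big\{\ell_3+\ell_4^{1/2}+\ell_{q+2}^{1/q}\big\},
\]
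where $C_q$ depends only on $q$.
\end{thm}

If $\Delta$ is bounded and $\|\xi_\alpha\|_{q+2}=O(n^{-1/2})$, this gives the rate $n^{-1/2}$. The rate and the moment condition are those known for independent real summands (Rio (2009), Bobkov (2018)).

We now compare these results with earlier work. For $q=1$, bounds with a logarithmic factor go back to Gallou\"et, Mijoule and Swan (2018) and Fang, Shao and Xu (2019), and (\ref{bound1}) is a dimension free variant of these. Rai\v{c} (2018) removed the logarithm with the help of a second level of couplings, and Zhang and Xie (2026a) applied his method to local dependence. Theorem \ref{end}(b) shows that some such additional input is necessary.

For $q\ge2$, Bonis (2020) and Fang and Koike (2023) obtained bounds through exchangeable pairs. Fang, Su, Wang and Wang (2026) sharpened them for independent sums, and Zhang and Xie (2026b) extended the approach to Stein couplings for which $(X,X',G)$ and $(X',X,-G)$ have the same law. Size bias couplings lack this symmetry, since $W^i$ and $W$ have different laws. Under local dependence, the rate $n^{-1/2}$ for $q\ge2$ was proved for $p=1$ by Fang (2019) and Liu and Austern (2023). For $p\ge2$ the best results we know are $n^{-1/2}\log n$ for bounded summands (Fang and Koike (2023)), and $n^{-1/4}$ for $m$-dependent sequences with $q+2$ moments (Zhang and Xie (2026a)).

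Two earlier results are not contained in ours. Fang and R\"ollin (2015) treat bounded Stein couplings in the convex set distance, for which our theorems do not yield the optimal rate. For independent sums with $|\xi_\alpha|$ of order $(p/n)^{1/2}$, Fang, Su, Wang and Wang (2026) obtain $p/\sqrt n$, where Theorem \ref{local} gives $p^{3/2}/\sqrt n$.

We briefly describe the proof of (\ref{bound}). Let $\omega=d_q(X,Z)$. From a Kantorovich potential we build a single test function $f$ with $Ef(X)-\Phi f\ge\omega^q/2$, whose gradient is of order $\omega^{q-1}$ in $L^{q'}$, where $q'=q/(q-1)$. The third derivative of the corresponding solution of the Stein equation admits no good uniform bound, but it is of order $\omega^{q-1}$ in Gaussian $L^{q'}$. A maximal function carries this estimate along the optimal coupling to the points where it is needed. The result is an inequality with $\omega^q$ on the left and $\omega^{q-1}$ on the right. The use of smooth test functions to bound $d_q$ is due to Rio (2009) for $p=1$, and was extended to all $p$, when $q=2$, by Bo{\l}botowski and Bouchitt\'e (2025). Fang (2019) solves a similar inequality for $d_2$ in one dimension.

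Section \ref{secsize} constructs the couplings of Theorem \ref{end}(b). Theorem \ref{general} is proved in Section \ref{pf}, which is independent of Section \ref{secsize}. Section \ref{ex} treats degree counts and proves Theorem \ref{local}.

\section{Construction of nearly extremal size biased couplings}\label{secsize}
The obstruction at $q=1$ is a form of the $L^1$ non-inequality of Ornstein (1962). Our construction borrows from the Riesz product approach of Kazaniecki and Wojciechowski (2022) and from the staircase laminates of Conti, Faraco and Maggi (2005). We need in addition a one-sided bound, because the functions constructed will serve as jump rates. In this section $C$, $c$ and the constants in $O(\cdot)$ are absolute.

Let $a_1=(-3,2)$ and $a_2=(2,-3)$, write $\partial_a$ for the derivative along $a$, and define the cubic forms
\[
A_0(\xi)=\ip{a_1}{\xi}\ip{a_2}{\xi}^2,\qquad A_1(\xi)=\xi_1\ip{a_2}{\xi}^2,\qquad A_2(\xi)=\xi_2\ip{a_1}{\xi}^2 .
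\]

\begin{lemma}\label{riesz}
For every large $n$ there are smooth $\mathbb Z^2$-periodic functions $u,h$ on $\R^2$ such that

(i) $|\nabla^ju|\le C$ for $j\le2$, and $|\nabla^ju|\le n^{15n}$ for $j\le4$;

(ii) $A_i(\partial)u\ge-2$ for $i=1,2$;

(iii) $|\nabla h|\le C$ and $\int_{[0,1]^2}\partial_{a_1}h\cdot A_0(\partial)u\ge cn$.
\end{lemma}

\noindent{\bf Proof:} Let $\zeta_1,\zeta_2,\ldots$ run periodically through $(4,1)$, $(1,4)$, $(-5,-5)$. These three vectors sum to zero. On them $A_1$ and $A_2$ agree, with common values $\alpha_k=100,100,-125$, and
\[
\tau_k=\ip{a_1}{\zeta_k}A_0(\zeta_k)/\alpha_k
\]
takes the values $25,25,-5$, whose average is $15$.

Fix smooth $1$-periodic functions $r_0,s,b$ as follows, with intervals read modulo $1$. The function $r_0\ge0$ has mean $1$ and is supported in $[0,\frac14]$. The function $s$ takes values in $[0,1]$, equals $1$ on $[0,\frac14]$, and is supported in $[-\frac18,\frac38]$. The function $b$ has mean $0$ and equals $1$ on $[-\frac18,\frac38]$. Let $r=\frac1n+(1-\frac1n)r_0$, and let $\varphi,\beta$ be the periodic mean zero solutions of $\varphi'''=r-1$ and $\beta'=b$. Put
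\[
N_k=n^{5(n+k)},\quad\theta_k=N_k\ip{\zeta_k}{x},\quad R_k=\prod_{j\le k}r(\theta_j),\quad S_k=\prod_{j\le k}s(\theta_j),\quad w_k=\frac{n+1-k}n,
\]
with $R_0=S_0=1$, and define
\[
u=\sum_{k=1}^n\frac{w_k}{\alpha_kN_k^3}R_{k-1}\varphi(\theta_k),\qquad
h=\sum_{k=1}^n\frac1{N_k}S_{k-1}\beta(\theta_k).
\]
Since $|r^{(j)}|\le Cnr$ for $j\le4$, the product rule gives
\begin{equation}\label{der}
|\nabla^jR_{k-1}|\le C(n^{-4}N_k)^jR_{k-1}\quad(j\le4),\qquad|\nabla S_{k-1}|\le Cn^{-5}N_k .
\end{equation}
Also $R_k\le C^k$. Hence $|\nabla^ju|\le\sum_kC^kN_k^{j-3}$, which proves (i).

As $R_{k-1}\varphi'''(\theta_k)=R_k-R_{k-1}$, (\ref{der}) gives, for $i=0,1,2$,
\begin{equation}\label{Au}
A_i(\partial)u=\sum_{k=1}^nw_k\frac{A_i(\zeta_k)}{\alpha_k}(R_k-R_{k-1})+O\Big(n^{-4}\sum_{k=0}^{n-1}R_k\Big).
\end{equation}
For $i=1,2$ the first sum equals $n^{-1}\sum_{k=1}^nR_k-1$, and (ii) follows.

Similarly,
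\begin{equation}\label{gradh}
\nabla h=\sum_{k=1}^n\zeta_kS_{k-1}b(\theta_k)+O(n^{-4}).
\end{equation}
The sum $\sum\zeta_kS_{k-1}$ is bounded, by summation by parts, because $S_k$ decreases in $k$ and the $\zeta_k$ have bounded partial sums. At each point at most one of the terms $S_{k-1}(b(\theta_k)-1)$ is nonzero, since $b(\theta_k)\ne1$ forces $S_l=0$ for $l\ge k$. Thus $|\nabla h|\le C$.

The remaining integrals are over $[0,1]^2$. If $F$ is smooth and periodic, and $\psi$ is continuous and $1$-periodic with mean $\bar\psi$, integration by parts gives
\begin{equation}\label{avg}
\Big|\int F\cdot(\psi(\theta_k)-\bar\psi)\Big|\le C\sup|\psi|\,N_k^{-1}\int|\nabla F|.
\end{equation}
By (\ref{der}), (\ref{avg}) and induction on $k\le n$, we get $\int R_k\le2$ and $\int R_kS_k=\gamma^k+O(n^{-3})$, where $\gamma\in[1-\frac1n,1]$ is the mean of $rs$. Now let
\[
I_{kl}=\int(R_k-R_{k-1})S_{l-1}b(\theta_l).
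\]
Apply (\ref{avg}) to the factor of highest frequency. This factor is $r(\theta_k)-1$ if $k>l$ and $b(\theta_l)$ if $l>k$. Both have mean zero, so $I_{kl}=O(n^{-4})$ for $k\ne l$. Since $(r-1)b$ has mean $1-\frac1n$, we also get $I_{kk}=(1-\frac1n)\gamma^{k-1}+O(n^{-3})$. Therefore, by (\ref{Au}) and (\ref{gradh}),
\[
\int\partial_{a_1}h\cdot A_0(\partial)u=\Big(1-\frac1n\Big)\sum_{k=1}^nw_k\gamma^{k-1}\tau_k+O(1).
\]
The weights $w_k\gamma^{k-1}$ decrease, lie in $[0,1]$, and have sum at least $n/(2e)$. Summation by parts allows us to replace $\tau_k$ by $15$ at a cost of $O(1)$, which proves (iii). $\square$

\medskip
\noindent{\bf Proof of Theorem \ref{end}(b):} First let $p=2$. Fix a large $n$ and $0<\eps\le n^{-16n}$. Fix also smooth compactly supported functions $\chi,\kappa\ge0$ such that the integer translates of $\chi$ sum to $1$, and $\kappa=1$ on a neighborhood of the support of $\chi$. Put $U=\eps\chi u$. Below, $\delta=1/m$, where the integer $m$ is taken large depending on $n$ and $\eps$.

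{\bf Construction of} $X$. On the lattice $\delta\mathbb Z^2$ define
\[
\Delta_av(x)=\frac{v(x+\delta a)+v(x-\delta a)-2v(x)}{\delta^2},\qquad
\bar\partial_iv(x)=\frac{v(x)-v(x-\delta e_i)}\delta .
\]
Let $\pi$ be the mass function of $\delta(Y_1-m^2,Y_2-m^2)$, where $Y_1,Y_2$ are independent Poisson variables of mean $m^2$. Then $(x_i+\bar\partial_i)\pi=0$. Set
\[
\nu=\Delta_{a_1}\Delta_{a_2}U,\qquad\mu=\pi+\delta^2\nu .
\]
By (i), $|\nu|\le Cn^{-n}$. By the local limit theorem, $c\delta^2\le\pi\le C\delta^2$ on a fixed bounded neighborhood of the support of $\kappa$, so $\mu$ satisfies bounds of the same form there. Since $\nu$ is orthogonal to polynomials of degree at most two, $\mu$ is a probability mass function with mean $0$ and covariance $I$. Let $X$ have law $\mu$.

{\bf Construction of} $W^i$. Fix $i$, and write $a=a_i$, $v=\Delta_{a_{3-i}}U$ and $y=(x_i+\bar\partial_i)v$. Thus $\nu=\Delta_av$. As the $i$th coordinate of $a$ is $-3$,
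\[
(x_i+\bar\partial_i)\mu(x)=\delta^2\Delta_ay(x)+3\delta\{v(x+\delta a)-v(x-\delta a)\}.
\]
For a constant $L$, put
\[
J_\pm(x)=y(x)\mp3\delta v(x)+L\eps\kappa(x\pm\delta a/2).
\]
The preceding identity then reads
\[
(x_i+\bar\partial_i)\mu(x)=J_+(x-\delta a)+J_-(x+\delta a)-J_+(x)-J_-(x),
\]
because the terms in $\kappa$ cancel. Multiplying by a bounded $F$ and summing, we obtain
\begin{equation}\label{rates}
EX_iF(X)=\delta^{-1}E\{F(X+\delta e_i)-F(X)\}+\sum_\pm\sum_xJ_\pm(x)\{F(x\pm\delta a)-F(x)\}.
\end{equation}
For small $\delta$, (i) gives $|v|\le C\eps$ and $y=\eps\chi A_i(\partial)u+O(\eps)$ uniformly. Both $v$ and $y$ vanish outside an $O(\delta)$ neighborhood of the support of $\chi$. By (ii), an absolute constant $L$ therefore makes $J_\pm\ge0$. The function $A_i(\partial)u$ has mean zero, so (ii) also gives $\int_{[0,1]^2}|A_i(\partial)u|\le4$. Hence, for small $\delta$,
\begin{equation}\label{J}
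|J_+-J_-|\le C\delta\eps,\qquad\delta^2\sum_x(J_+(x)+J_-(x))\le C\eps .
\end{equation}

Choose a number $\Lambda\ge\delta^{-1}+\sup_x(J_+(x)+J_-(x))/\mu(x)$ for both values of $i$, the supremum being over the support of $\mu$. Let $W=X+(\Lambda,\Lambda)$, which is nonnegative. Given $X=x$, let $D^i$ equal $\delta e_i$ with probability $1/(\delta\Lambda)$, equal $\pm\delta a_i$ with probabilities $J_\pm(x)/(\Lambda\mu(x))$, and equal $0$ otherwise. By (\ref{rates}), $W^i=W+D^i$ has the $W$-size biased distribution in coordinate $i$.

{\bf Estimates.} We have $\Lambda E[D^i|X]=e_i+\delta a_i(J_+-J_-)(X)/\mu(X)$. So (\ref{J}) gives $|T|\le C\eps$ and $B_1\le2\delta+C\eps$. On the other hand, as $\delta\to0$,
\[
Eh(X)-\Phi h\longrightarrow\int_{\R^2}h\,\partial_{a_1}^2\partial_{a_2}^2U
=-\int_{\R^2}\partial_{a_1}h\cdot A_0(\partial)U
=-\eps\int_{[0,1]^2}\partial_{a_1}h\cdot A_0(\partial)u+O(\eps).
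\]
The last step uses (i), the bound on $\nabla h$, and the choice of $\chi$. By (iii), $d_1(X,Z)\ge cn\eps$ for small $\delta$.

Given a small $\eps$, take the largest $n$ with $\eps\le n^{-16n}$. Then $n\ge c\log(1/\eps)/\log\log(1/\eps)$, and replacing $\eps$ by a constant multiple proves the claim for $p=2$. For $p>2$, append independent coordinates of the form $\delta(Y-m^2)+m$, with $Y$ Poisson of mean $m^2$, each size biased by adding $\delta$. They add nothing to $T$, and add $(p-2)\delta$ to $B_1$. $\square$

\section{Proofs}\label{pf}
In this section $C$ depends only on $q$. Let $N$ be a standard normal vector independent of everything else, and write
\[
\sigma_t=\sqrt{1-e^{-2t}},\qquad x_t=e^{-t}x+\sigma_tN,\qquad P_tf(x)=Ef(x_t).
\]
The generator of the semigroup $P_t$ is $L=\Delta-\ip x\nabla$. Note that $e^{-2t}dt=\sigma_t\,d\sigma_t$.

We use three known results. The first two hold for $1<s<\infty$, with constants depending only on $s$. They are the maximal theorem for symmetric diffusion semigroups (E.~M. Stein (1970), Chapter III),
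\begin{equation}\label{max}
\big\|\sup_{t>0}P_t|F|(Z)\big\|_s\le C_s\|F(Z)\|_s,
\end{equation}
and Meyer's inequality for functions with values in a Hilbert space (see Shigekawa (2004), Chapter 4),
\begin{equation}\label{meyer}
\|\nabla^2(I-L)^{-1}F(Z)\|_s\le C_s\|F(Z)\|_s .
\end{equation}
The third is the regularization of Lasry and Lions (1986). For continuous $u$ and $r,\Lambda>0$, put
\[
u^{r,\Lambda}(x)=\sup_{|y-x|\le2r}\ \inf_{|z-y|\le4r}\Big\{u(z)+\frac{\Lambda|z-y|^2}{4r}-\frac{\Lambda|x-y|^2}{2r}\Big\}.
\]
If $u$ is $\Lambda$-Lipschitz on the ball $B(x_0,7r)$, then on $B(x_0,r)$ the function $u^{r,\Lambda}$ is differentiable and
\begin{equation}\label{LL}
|u^{r,\Lambda}-u|\le\Lambda r,\qquad|\nabla u^{r,\Lambda}|\le\Lambda,\qquad\nabla u^{r,\Lambda}\text{ is }(\Lambda/r)\text{-Lipschitz}.
\end{equation}
Indeed, for bounded $\Lambda$-Lipschitz $u$ on $\R^p$ the constraints on $y$ and $z$ may be dropped, and this is their theorem. The local statement follows by extending $u$ from $B(x_0,7r)$.

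For the next two lemmas let $1<q<\infty$, $X\in L^q$ and $\omega=d_q(X,Z)>0$, and let $(X,Z)$ be an optimal coupling. Put $\theta=\min(1,q-1)$.

\begin{lemma}\label{test}
There are a $1$-Lipschitz function $\rho>0$ with $\|\rho(Z)\|_q\le2\omega$, and a $C^1$ function $f$, such that
\begin{equation}\label{sep}
Ef(X)-\Phi f\ge\omega^q/2
\end{equation}
and, for all $x,y$,
\begin{equation}\label{reg}
|\nabla f(x)|\le C\rho(x)^{q-1},\qquad|\nabla f(x)-\nabla f(y)|\le C|x-y|^\theta(\rho(x)+|x-y|)^{q-1-\theta}.
\end{equation}
\end{lemma}

\noindent{\bf Proof:} By Kantorovich duality (Villani (2009), Theorem 5.10) there are $\phi,\psi$ with $\phi(w)-\psi(z)\le|w-z|^q$ for all $w,z$, such that $(X,Z)$ lies almost surely in the set $\Gamma$ where both are finite and equality holds. Define
\[
\rho(x)=\omega+\inf_{(w,z)\in\Gamma}\max(|x-w|,|x-z|),\qquad h(x)=\inf_{(w,z)\in\Gamma}\{\psi(z)+2^q|x-z|^q\}.
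\]
The function $\rho$ is $1$-Lipschitz. Both $\rho(X)$ and $\rho(Z)$ are at most $\omega+|X-Z|$, so their $L^q$ norms are at most $2\omega$.

For $(w,z),(w',z')\in\Gamma$ and any $x$, the inequality $\psi(z')\ge\phi(w)-|w-z'|^q$ and convexity give
\begin{equation}\label{low}
\psi(z')+2^q|x-z'|^q\ge\phi(w)-2^{q-1}|x-w|^q+2^{q-1}|x-z'|^q .
\end{equation}
Thus $h$ is finite and $h(w)\ge\phi(w)$. Clearly $h(z)\le\psi(z)$. Hence
\begin{equation}\label{hsep}
h(X)-h(Z)\ge|X-Z|^q\quad\text{almost surely}.
\end{equation}
Given $x$, choose $(w,z)\in\Gamma$ with $|x-w|,|x-z|\le\rho(x)$. As $\psi(z)\le\phi(w)$, we have $h(x)\le\phi(w)+2^q\rho(x)^q$. Comparison with (\ref{low}) shows that the infimum defining $h(x)$ may be restricted to pairs $(w',z')$ with $|x-z'|\le4\rho(x)$. Consequently, for all $x,y$,
\[
h(y)-h(x)\le q2^q(4\rho(x)+|x-y|)^{q-1}|x-y| .
\]
In particular, if $\rho(x_0)<4r$, then $h$ is Lipschitz on $B(x_0,r)$ with constant $\Lambda_r=C_0r^{q-1}$, where $C_0=q2^q22^{q-1}$.

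We now smooth $h$ at a scale proportional to $\rho$. Let $0<\delta<1/7$, let $r$ range over the integer powers of $2$, and put $f_r=h^{\delta r,\Lambda_r}$. By (\ref{LL}), on the open set $\{\rho<4r\}$ the gradient of $f_r$ is locally Lipschitz, and
\begin{equation}\label{fr}
|f_r-h|\le C_0\delta r^q,\qquad|\nabla f_r|\le C_0r^{q-1},\qquad|\nabla^2f_r|_\op\le C_0r^{q-2}/\delta\quad\text{a.e.}
\end{equation}
Fix a smooth nondecreasing function $\eta$ equal to $0$ on $(-\infty,\frac98]$ and to $1$ on $[\frac{15}8,\infty)$. Let $\eta_r=\eta(\rho^{r/8,1}/r)$. By (\ref{LL}), $\eta_r=0$ where $\rho\le r$, and $\eta_r=1$ where $\rho\ge2r$. So the functions $\chi_r=\eta_{r/2}-\eta_r$ are nonnegative and sum to $1$. Moreover $\chi_r$ is supported in $\{r/2\le\rho\le2r\}$, with $|\nabla\chi_r|\le C/r$ and $|\nabla^2\chi_r|_\op\le C/r^2$ a.e. Define
\[
f=\sum_r\chi_rf_r .
\]
Then $|f-h|\le C_0\delta(2\rho)^q$. With $\delta=4^{-q-1}/C_0$, (\ref{hsep}) gives (\ref{sep}).

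Near a given point $x$ at most three of the $\chi_r$ are nonzero, and their indices lie in $[\rho(x)/2,2\rho(x)]$. If $r_0$ is one of these indices, then $f=f_{r_0}+\sum_r\chi_r(f_r-f_{r_0})$ near $x$. The product rule and (\ref{fr}) give $|\nabla f|\le C\rho^{q-1}$ and $|\nabla^2f|_\op\le C\rho^{q-2}$ a.e. The second inequality in (\ref{reg}) follows from the Hessian bound if $|x-y|\le\rho(x)/2$, and from the gradient bound otherwise. $\square$

\medskip
With $f$ as in Lemma \ref{test}, let
\[
g=-\int_0^\infty(P_tf-\Phi f)\,dt .
\]
We have $\nabla P_tf=e^{-t}P_t\nabla f$, and Gaussian integration by parts gives
\begin{align}
\nabla^2P_tf(x)[a,b]&=e^{-2t}\sigma_t^{-1}E\ip{\nabla f(x_t)}a\ip Nb,\label{d2}\\
\nabla^3P_tf(x)[a,b,c]&=e^{-3t}\sigma_t^{-2}E\ip{\nabla f(x_t)}aH,\qquad H=\ip Nb\ip Nc-\ip bc .\label{d3}
\end{align}

The following lemma takes the place of the usual uniform bound on the third derivative.

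\begin{lemma}\label{third}
The function $g$ is $C^3$ and solves $Lg=f-\Phi f$. There is a function $\Theta\ge0$ with $\|\Theta(Z)\|_{q'}\le C\omega^{q-1}$ such that, for all $x$ and $z$,
\begin{equation}\label{point}
|\nabla^3g(x)|_\op\le\Theta(z)+C|x-z|^{q-1}.
\end{equation}
\end{lemma}

\noindent{\bf Proof:} Let $a,b,c$ be unit vectors, and let $N'$ be the projection of $N$ on the span of $b$ and $c$. The variable $H$ has mean zero and is independent of $x_t-\sigma_tN'$. So in (\ref{d3}) we may subtract $\nabla f(x_t-\sigma_tN')$ from $\nabla f(x_t)$. By (\ref{reg}), the expectation in (\ref{d3}) is then at most
\[
C\sigma_t^\theta E\big[|H||N'|^\theta(\rho(x_t)+\sigma_t|N'|)^{q-1-\theta}\big]
\]
in absolute value. The vector $N'$ lies in a space of dimension at most two. Also $\rho(x_t)$ is a $\sigma_t$-Lipschitz function of $N$, so Gaussian concentration gives $\|\rho(x_t)-P_t\rho(x)\|_s\le C_s\sigma_t$ for every $s\ge1$. By the Cauchy--Schwarz inequality,
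\begin{equation}\label{small}
|\nabla^3P_tf(x)|_\op\le Ce^{-3t}\sigma_t^{\theta-2}(P_t\rho(x)+\sigma_t)^{q-1-\theta}.
\end{equation}
This bound is integrable in $t$, locally uniformly in $x$, and by (\ref{reg}) and (\ref{d2}) so are the lower derivatives. Hence $g$ is $C^3$, its derivatives have polynomial growth, and integrating $LP_tf=\partial_tP_tf$ gives $Lg=f-\Phi f$.

Let $u=|\nabla^3g|$. Since $\nabla g=-(I-L)^{-1}\nabla f$, (\ref{meyer}) and (\ref{reg}) give
\begin{equation}\label{u}
\|u(Z)\|_{q'}\le C\|\nabla f(Z)\|_{q'}\le C\omega^{q-1}.
\end{equation}
Put $s=(1+q')/2$, $\rho^*=\sup_tP_t\rho$ and $u^*=(\sup_tP_tu^s)^{1/s}$. By (\ref{max}) with exponents $q$ and $q'/s$, we have $\|\rho^*(Z)\|_q\le C\omega$ and $\|u^*(Z)\|_{q'}\le C\omega^{q-1}$.

By continuity it suffices to prove (\ref{point}) for $x\ne z$. Define $\tau>0$ by $e^{2\tau}-1=|x-z|^2$, so that $\sigma_\tau\le|x-z|$. The semigroup property gives
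\[
\nabla^3g(x)=-\int_0^\tau\nabla^3P_tf(x)\,dt+e^{-3\tau}P_\tau(\nabla^3g)(x).
\]
For the first term, use (\ref{small}) together with
\[
P_t\rho(x)\le\rho^*(z)+|x-z|,\qquad\int_0^\tau e^{-3t}\sigma_t^{\theta-2}dt\le\sigma_\tau^\theta/\theta .
\]
Its norm is thus at most $C(\rho^*(z)+|x-z|)^{q-1}$. The norm of the second term is at most $P_\tau u(x)$. The vector $v=e^{-\tau}(x-z)/\sigma_\tau$ has length one, so a shift of $N$ and H\"older's inequality give
\[
P_\tau u(x)=E\big[u(z_\tau)e^{\ip Nv-1/2}\big]\le C(P_\tau u^s(z))^{1/s}\le Cu^*(z).
\]
(This step is the Harnack inequality of Wang (1997).) Take $\Theta=C\{(\rho^*)^{q-1}+u^*\}$. $\square$

\medskip
\noindent{\bf Proof of Theorem \ref{general}:} First let $q>1$. We may assume that $\omega>0$ and that $\|T\|_q$ and $\|M\|_q$ are finite. Realize the optimal coupling so that $Z$ and $(G,D)$ are conditionally independent given $X$.

By (\ref{reg}) and (\ref{d2}), $\nabla g$ and $\nabla^2g$ grow at most like $(1+|x|)^{q-1}$. Apply (\ref{stein}) to the projection of $\nabla g$ on a ball, and let the radius tend to infinity. Since $X,G\in L^q$ and $E|G||D|^{q-1}\le E|G|+B_q$, dominated convergence shows that (\ref{stein}) holds for $F=\nabla g$. Also $|G||D||\nabla^2g(X)|$ is integrable, because $E[|G||D|\,|X]\le E[|G|\,|X]+M\in L^q$. The equation $Lg=f-\Phi f$ and Taylor's formula now give
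\begin{equation}\label{expand}
Ef(X)-\Phi f=-E\ip T{\nabla^2g(X)}-E\int_0^1(1-s)\nabla^3g(X+sD)[G,D,D]\,ds .
\end{equation}

Consider the first term. The vector $Z_t=e^{-t}Z+\sigma_tN$ is standard normal, and $|X_t-Z_t|\le|X-Z|$. Hence $\|\rho(X_t)\|_q\le3\omega$, and $\|\nabla f(X_t)\|_{q'}\le C\omega^{q-1}$ for all $t$. Given $T$, the vector $TN$ is Gaussian with second moment $|T|^2$, so $\|TN\|_q\le C\|T\|_q$. By (\ref{d2}) and H\"older's inequality,
\begin{equation}\label{first}
|E\ip T{\nabla^2g(X)}|\le\int_0^\infty e^{-2t}\sigma_t^{-1}|E\ip{\nabla f(X_t)}{TN}|\,dt\le C\omega^{q-1}\|T\|_q .
\end{equation}
For the second term, apply (\ref{point}) with $x=X+sD$ and $z=Z$. Since $E[|G||D|^2\,|X,Z]=M$, this term is at most
\[
CE\big[M\{\Theta(Z)+|X-Z|^{q-1}\}\big]+CE|G||D|^{q+1}\le C\omega^{q-1}\|M\|_q+CB_q
\]
in absolute value. Together with (\ref{sep}) we obtain
\[
\omega^q\le C\omega^{q-1}(\|T\|_q+\|M\|_q)+CB_q .
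\]
One of the two terms on the right is at least $\omega^q/2$, and (\ref{bound}) follows.

Now let $q=1$. Given a $1$-Lipschitz $h$ and $\eps>0$, take $f=h^{\eps,1}$ and define $g$ as before. By (\ref{LL}), $|f-h|\le\eps$, $|\nabla f|\le1$, and $\nabla f$ is $(1/\eps)$-Lipschitz. Using (\ref{d3}) with and without the subtraction made in Lemma \ref{third}, we get
\[
|\nabla^3P_tf|_\op\le Ce^{-3t}\min\{\sigma_t^{-2},(\eps\sigma_t)^{-1}\},\qquad\text{so}\qquad|\nabla^3g|_\op\le C(1+\log_+(1/\eps)).
\]
The identity (\ref{expand}) holds as before, and the integral in (\ref{first}) is at most $E|TN|\le\|T\|_1$. Thus
\[
|Eh(X)-\Phi h|\le2\eps+\|T\|_1+CB_1(1+\log_+(1/\eps)).
\]
Take $\eps=B_1$, or let $\eps\to0$ if $B_1=0$. $\square$

\section{Examples}\label{ex}
\subsection{Degree counts in a sparse random graph}
Let $K$ be the random graph on $n$ vertices in which edges appear independently with probability $\pi=c/(n-1)$, for a fixed $c>0$. Fix distinct nonnegative integers $k_1,\ldots,k_p$, and let $W_i$ count the vertices of degree $k_i$. Goldstein and Rinott (1996) proved the rate $n^{-1/2}$ for smooth test functions. For $p=1$, Goldstein (2013) proved it in the Kolmogorov distance.

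\begin{thm}
For $1\le q<\infty$ and all large $n$,
\[
C^{-1}n^{-1/2}\le d_q(\Sigma^{-1/2}(W-\lambda),Z)\le Cn^{-1/2},
\]
where $C$ depends only on $q$, $c$ and $k_1,\ldots,k_p$.
\end{thm}

\noindent{\bf Proof:} We take two facts from Section 4.2 of Goldstein and Rinott (1996). First, their formula for $\Sigma$ shows that its eigenvalues lie in $[n/C,Cn]$ for large $n$. Second, $W^i$ is obtained by choosing a uniform vertex $V$, and adding or deleting uniformly chosen edges at $V$ until its degree is $k_i$.

The standardized variable $(W_1-\lambda_1)/\sqrt{\sigma_{11}}$ is a $1$-Lipschitz linear function of $X$, and it lies on a lattice of span at least $n^{-1/2}/C$. This gives the lower bound.

For the upper bound we may take $q\ge2$. We have $|G_i|\le Cn^{1/2}$ and $|D^i|\le Cn^{-1/2}(1+\deg V)$. All moments of $\deg V$ are bounded in $n$, so $\|M\|_q+B_q^{1/q}\le Cn^{-1/2}$.

To bound $T$, fix $i$ and $j$, and let $\iota$ be the indicator function of $\{k_j\}$. Then $E[W^i_j-W_j|K]=F/n$, where $F=\sum_vF_v$ and, with $0/0=0$,
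\begin{align*}
F_v={}&\iota(k_i)-\iota(\deg v)+\frac{(\deg v-k_i)_+}{\deg v}\sum_{u\sim v}\{\iota(\deg u-1)-\iota(\deg u)\}\\
&+\frac{(k_i-\deg v)_+}{n-1-\deg v}\sum_{u\not\sim v,\,u\ne v}\{\iota(\deg u+1)-\iota(\deg u)\}.
\end{align*}
Switch the status of one pair $\{x,y\}$. Since $|F_v|\le C(1+\deg v)$, the terms $F_x$ and $F_y$ change by at most $C(1+\deg x+\deg y)$. Any other $F_v$ changes by at most $C$ if $v$ is adjacent to $x$ or $y$, and by at most $C/n$ otherwise. So $F$ changes by at most $C(1+\deg x+\deg y)$.

Let $F^{xy}$ be the value of $F$ after the pair $\{x,y\}$ is resampled. Then
\[
Q=\sum_{x<y}E[(F-F^{xy})^2|K]\le C\sum_{x<y}({\bf1}_{x\sim y}+\pi)(1+\deg x+\deg y)^2\le C\sum_x(1+\deg x)^3 .
\]
Theorem 2 of Boucheron, Bousquet, Lugosi and Massart (2005) gives
\[
\|F-EF\|_q\le C\|Q\|_{q/2}^{1/2}\le Cn^{1/2}.
\]
The $(i,j)$ entry of $\Sigma^{1/2}T\Sigma^{1/2}$ is $(\lambda_i/n)E[F-EF|W]$, and $\lambda_i\le n$. Hence $\|T\|_q\le Cn^{-1/2}$, and Theorem \ref{main} completes the proof. $\square$

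\subsection{Sums of locally dependent vectors}
{\bf Proof of Theorem \ref{local}:} Here $C$ depends only on $q$. Suppose that mean zero vectors $Y_j$ in a Hilbert space have a dependency graph of maximal degree less than $m$. A proper coloring splits them into $m$ classes, each consisting of independent vectors. Applying Rosenthal's inequality (Pinelis (1994), Theorem 5.2) to each class and summing, we get
\begin{equation}\label{ros}
\Big\|\sum_jY_j\Big\|_q\le C\Big(m\sum_jE|Y_j|^2\Big)^{1/2}+C\Big(m^{q-1}\sum_jE|Y_j|^q\Big)^{1/q}.
\end{equation}

Write $\ell=\ell_4^{1/2}+\ell_{q+2}^{1/q}$, and let $N_\alpha$ consist of $\alpha$ and its neighbors. Let $\bar\xi_\alpha$ be the centered version of $\xi_\alpha{\bf1}(|\xi_\alpha|\le1/\Delta)$, and put $\tilde\xi_\alpha=\xi_\alpha-\bar\xi_\alpha$ and $\bar X=\sum\bar\xi_\alpha$. For $s\ge1$ and $t\ge0$ we have $E|\tilde\xi_\alpha|^s\le2^s\Delta^tE|\xi_\alpha|^{s+t}$. Taking $t=2$, (\ref{ros}) gives $\|X-\bar X\|_q\le C\ell$. Taking $s=t=3/2$ gives $\|\tilde\xi_\alpha\|_{3/2}\le2\Delta\|\xi_\alpha\|_3^2$, so that
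\[
|I-\mathrm{Cov}\,\bar X|\le\sum_\alpha\sum_{\beta\in N_\alpha}E\big(|\tilde\xi_\alpha||\xi_\beta|+|\bar\xi_\alpha||\tilde\xi_\beta|\big)\le C\ell_3 .
\]
Define $\bar\ell_s$ from the $\bar\xi_\alpha$ as $\ell_s$ is defined from the $\xi_\alpha$. Since $|\bar\xi_\alpha|\le2/\Delta$, we have $\bar\ell_s\le2^s\ell_t$ whenever $s\ge t\ge1$.

For an independent uniform index $J$, put $G=-n\bar\xi_J$ and $D=-\sum_{\beta\in N_J}\bar\xi_\beta$. Then $(\bar X,\bar X+D,G)$ is a Stein coupling, because $\bar\xi_\alpha$ is independent of the summands outside $N_\alpha$. Here
\[
T=E\Big[\sum_\alpha\sum_{\beta\in N_\alpha}\bar\xi_\alpha\bar\xi_\beta^\top\,\Big|\,\bar X\Big]-I .
\]
The terms of the double sum have a dependency graph of maximal degree less than $4\Delta^2$, and the sum has mean $\mathrm{Cov}\,\bar X$. By (\ref{ros}),
\[
\|T\|_q\le C(\ell_3+\bar\ell_4^{1/2}+\bar\ell_{2q}^{1/q})\le C(\ell_3+\ell).
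\]
Young's inequality gives $M\le E[\Delta^2\sum_\alpha|\bar\xi_\alpha|^3\,|\bar X]$ and $B_q\le\bar\ell_{q+2}$. Using (\ref{ros}) once more,
\[
\|M\|_q\le\bar\ell_3+C(\bar\ell_6^{1/2}+\bar\ell_{3q}^{1/q})\le C(\ell_3+\ell).
\]
Theorem \ref{general} now yields $d_q(\bar X,Z)\le C(\ell_3+\ell)$, and the triangle inequality finishes the proof. $\square$

\bigskip
\noindent{\Large\bf References}
\begin{enumerate}
\item[] Bobkov, S. G. (2018). {\sl Berry--Esseen bounds and Edgeworth expansions in the central limit theorem for transport distances}. Probab. Theory Related Fields {\bf170}, 229--262.
\item[] Bo{\l}botowski, K. and Bouchitt\'e, G. (2025). {\sl Sharp inequalities between Zolotarev and Wasserstein distances in $\mathrm P_2(\R^d)$}. arXiv:2511.00232.
\item[] Bonis, T. (2020). {\sl Stein's method for normal approximation in Wasserstein distances with application to the multivariate central limit theorem}. Probab. Theory Related Fields {\bf178}, 827--860.
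\item[] Boucheron, S., Bousquet, O., Lugosi, G. and Massart, P. (2005). {\sl Moment inequalities for functions of independent random variables}. Ann. Probab. {\bf33}, 514--560.
\item[] Chen, L. H. Y. and R\"ollin, A. (2010). {\sl Stein couplings for normal approximation}. arXiv:1003.6039.
\item[] Conti, S., Faraco, D. and Maggi, F. (2005). {\sl A new approach to counterexamples to $L^1$ estimates: Korn's inequality, geometric rigidity, and regularity for gradients of separately convex functions}. Arch. Ration. Mech. Anal. {\bf175}, 287--300.
\item[] Fang, X. (2019). {\sl Wasserstein-2 bounds in normal approximation under local dependence}. Electron. J. Probab. {\bf24}.
\item[] Fang, X. and Koike, Y. (2023). {\sl From $p$-Wasserstein bounds to moderate deviations}. Electron. J. Probab. {\bf28}.
\item[] Fang, X. and R\"ollin, A. (2015). {\sl Rates of convergence for multivariate normal approximation with applications to dense graphs and doubly indexed permutation statistics}. Bernoulli {\bf21}, 2157--2189.
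\item[] Fang, X., Shao, Q.-M. and Xu, L. (2019). {\sl Multivariate approximations in Wasserstein distance by Stein's method and Bismut's formula}. Probab. Theory Related Fields {\bf174}, 945--979.
\item[] Fang, X., Su, Z.-Y., Wang, J. and Wang, X. (2026). {\sl Sharp fourth-moment Wasserstein CLT bounds}. arXiv:2610.35354.
\item[] Gallou\"et, T., Mijoule, G. and Swan, Y. (2018). {\sl Regularity of solutions of the Stein equation and rates in the multivariate central limit theorem}. arXiv:1805.01720.
\item[] Goldstein, L. (2013). {\sl A Berry--Esseen bound with applications to vertex degree counts in the Erd\H{o}s--R\'enyi random graph}. Ann. Appl. Probab. {\bf23}, 617--636.
\item[] Goldstein, L. and Rinott, Y. (1996). {\sl Multivariate normal approximations by Stein's method and size bias couplings}. J. Appl. Probab. {\bf33}, 1--17; arXiv:math/0510586.
\item[] Kazaniecki, K. and Wojciechowski, M. (2022). {\sl On Bernstein type quantitative estimates for Ornstein non-inequalities}. arXiv:2206.13666.
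\item[] Lasry, J.-M. and Lions, P.-L. (1986). {\sl A remark on regularization in Hilbert spaces}. Israel J. Math. {\bf55}, 257--266.
\item[] Liu, T. and Austern, M. (2023). {\sl Wasserstein-$p$ bounds in the central limit theorem under local dependence}. Electron. J. Probab. {\bf28}.
\item[] Ornstein, D. (1962). {\sl A non-inequality for differential operators in the $L_1$ norm}. Arch. Ration. Mech. Anal. {\bf11}, 40--49.
\item[] Pinelis, I. (1994). {\sl Optimum bounds for the distributions of martingales in Banach spaces}. Ann. Probab. {\bf22}, 1679--1706.
\item[] Rai\v{c}, M. (2018). {\sl A multivariate central limit theorem for Lipschitz and smooth test functions}. arXiv:1812.08268.
\item[] Rio, E. (2009). {\sl Upper bounds for minimal distances in the central limit theorem}. Ann. Inst. H. Poincar\'e Probab. Statist. {\bf45}, 802--817.
\item[] Ross, N. (2011). {\sl Fundamentals of Stein's method}. Probab. Surveys {\bf8}, 210--293.
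\item[] Shigekawa, I. (2004). {\sl Stochastic Analysis}. American Mathematical Society, Providence.
\item[] Stein, E. M. (1970). {\sl Topics in Harmonic Analysis Related to the Littlewood--Paley Theory}. Princeton University Press.
\item[] Villani, C. (2009). {\sl Optimal Transport: Old and New}. Springer, Berlin.
\item[] Wang, F.-Y. (1997). {\sl Logarithmic Sobolev inequalities on noncompact Riemannian manifolds}. Probab. Theory Related Fields {\bf109}, 417--424.
\item[] Zhang, Y. and Xie, Q. (2026a). {\sl Wasserstein-$p$ central limit theorem rates: from local dependence to Markov chains}. arXiv:2601.08184.
\item[] Zhang, Y. and Xie, Q. (2026b). {\sl Gaussian approximation in Wasserstein-$p$: Markovian martingale differences and stochastic approximation}. arXiv:2609.09480.
\end{enumerate}

\end{document}
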